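\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OM}{\mathcal{OM}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\ttt}{\mathtt{tt}}
\newcommand{\fff}{\mathtt{ff}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\ap}{\mathrel{\#}}
\newcommand{\app}{\mathrel{\#'}}

\title[Fragments that Characterise Open Bisimilarity]{The Fragments of Intuitionistic Modal Logic\\ that Characterise Open Bisimilarity}
\author{Claude}
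\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn, Horne and Tiu proved that the intuitionistic modal logic $\OM$ characterises strong open bisimilarity for the $\pi$-calculus, and asked whether the intuitionistic variant of the older logic $\LM$ does so too. We determine exactly which sets of connectives, taken from the two logics together with negation and match guards, characterise open bisimilarity. Equality and disjunction are always needed. With implication, it is necessary and sufficient to have either the diamond or the box for each kind of action. Without implication, one needs conjunction, guards, and every diamond and box of $\OM$. Thus intuitionistic $\LM$ characterises open bisimilarity, while its implication-free version does not. The same classification holds for weak open bisimilarity, with finite formulae for finite processes and infinitary formulae in general. Every successful fragment provides distinguishing formulae of the least possible modal depth.
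\end{abstract}

\maketitle

\section{Introduction}

Open bisimilarity~\cite{San96} treats the free names of a process as variables, which may be identified at any stage of the bisimulation game. This makes it a congruence, and allows an equivalence checker to postpone the choice of an input until that choice matters. When a check fails, we would like a modal formula explaining the failure. Ahn, Horne and Tiu~\cite{AHT21} showed that their intuitionistic logic $\OM$ always supplies one, for strong open bisimilarity on an image-finite calculus.

Their proof builds two formulae at a time, one with a diamond and one with a box, because intuitionistic negation does not reverse a distinguishing formula. It depends on a particular box for inputs, which differs from the late box of Milner, Parrow and Walker's logic $\LM$~\cite{MPW93}. Whether intuitionistic $\LM$ characterises open bisimilarity is left open in~\cite[Section~5.1.2]{AHT21}. This is one instance of a general question: which connectives does the characterisation require?

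To see why boxes might be dispensable, consider the following processes and formula.
\[
P \triangleq \tau+\tau.\tau+\tau.[x=y]\tau
\qquad
Q \triangleq \tau+\tau.\tau
\qquad
\phi \triangleq \dia{\tau}\bigl((x=y\supset\dia{\tau}\ttt)\wedge(\dia{\tau}\ttt\supset x=y)\bigr)
\]
Process $P$ satisfies $\phi$ and $Q$ does not. Nor does $Q$ satisfy $\neg\phi$, since $\phi$ becomes true of $Q$ once $x$ and $y$ are identified. However, identifying $x$ and $y$ is the \emph{only} way to make $\phi$ true of $Q$, and the logic can say so:
\[
Q\models \phi\supset x=y
\qquad\text{and}\qquad
P\not\models\phi\supset x=y .
\]
We have reversed the formula without using a box. In general there is a formula $\Delta$ saying that something new has been learnt about the variables, and $\phi\supset\Delta$ acts as a \textbf{classical} negation of $\phi$ at the current world. The device is modelled on the formulae of Jankov and de Jongh for finite Kripke frames~\cite{Jan63,dJ68}.

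Our main result, Theorem~\ref{thm:main}, answers the general question for all subsets of seventeen connectives, in both the strong and the weak semantics. The positive half strengthens the characterisation in~\cite{AHT21}: it allows smaller logics, achieves the optimal modal depth, and, with infinitary formulae, needs no image finiteness. The negative half shows that no other fragment works. For every other fragment, we give two finite processes that are not even weakly open bisimilar, yet satisfy the same formulae.

\subsection*{Outline}
Section~\ref{sec:logic} defines the logics. Section~\ref{sec:results} recalls open bisimilarity, proves soundness and states the classification. Section~\ref{sec:complete} proves completeness of the sufficient fragments, and Section~\ref{sec:necessity} proves incompleteness of all the others. Section~\ref{sec:related} settles the question about $\LM$ and compares our results with earlier work.

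\section{The intuitionistic modal logics}\label{sec:logic}

We use the $\pi$-calculus with match and replication:
\[
P ::= 0 \;\mid\; \tau.P \;\mid\; \co{x}y.P \;\mid\; x(y).P \;\mid\; \nu x.P \;\mid\; [x=y]P \;\mid\; (P\,|\,P) \;\mid\; P+P \;\mid\; {!P}.
\]
A process is \emph{finite} if it contains no replication. Trailing $0$s are omitted. Actions $\pi$ are of four \emph{kinds}: $\tau$, free output $\co{a}b$, bound output $\co{a}(x)$, and input $a(x)$. The last two bind $x$. We write $\fn$ and $\bn$ for free and bound variables.

In the \emph{strong semantics}, $\lts{\pi}$ is the standard late transition relation, with the usual image-finite rules for replication~\cite{MPW92,SW01}. Its transitions are called \emph{steps}. In the \emph{weak semantics}, $\lts{\tau}$ means zero or more $\tau$-steps, and for any other action $\lts{\pi}$ means a $\pi$-step preceded and followed by zero or more $\tau$-steps. We call $P'$ a \emph{$\pi$-derivative} of $P$ if $P\lts{\pi}P'$.

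Unless we say otherwise, everything below applies to either semantics. Both have the following standard properties.
\begin{itemize}
\item[(T1)] If $P\lts{\pi}P'$, then $\fn(\pi)\subseteq\fn(P)$ and $\fn(P')\subseteq\fn(P)\cup\bn(\pi)$. The variable bound by $\pi$ may be renamed to any variable not free in $P$.
\item[(T2)] If $P\lts{\pi}P'$, then $P\sigma\lts{\pi\sigma}P'\sigma$ for every substitution $\sigma$ not involving $\bn(\pi)$.
\end{itemize}
\emph{Image finiteness} means that for each $P$ and $\pi$ there are finitely many derivatives, up to $\alpha$-conversion. It holds for all processes in the strong semantics (see~\cite[Lemma~4.3]{AHT21}), and for finite processes in the weak semantics.

We record which variables must stay different using Sangiorgi's distinctions.

\begin{defi}[worlds]
A \emph{world} $w=(X,\#)$ is a finite non-empty set of variables with a symmetric irreflexive relation. It is \emph{flat} if $\#$ is empty, in which case we write just $X$.

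A substitution $\sigma$ on $X$ \emph{respects} $w$ if $x\ap y$ implies $x\sigma\neq y\sigma$. Then $w\sigma=(X\sigma,\#\sigma)$ is an \emph{instance} of $w$. A \emph{map} $f\colon w\to(X',\#')$ is a function $X\to X'$ such that $x\ap y$ implies $xf\app yf$.

A process, formula or action is \emph{over} $w$ if its free variables lie in $X$. Variables bound by actions are always chosen fresh. The world $w\cdot\pi$ is $w$ if $\pi$ binds nothing. The world $w\cdot a(x)$ adds $x$ with no new distinctions, and $w\cdot\co{a}(x)$ adds $x$ with $x\ap y$ for all $y\in X$.
\end{defi}

\begin{rem}
The semantics in~\cite{AHT21} is indexed by histories. A history $h$ determines a world, in which each extruded name is distinguished from the variables preceding it. A substitution respecting $h$ respects this world, and $h\sigma$ determines the corresponding instance. Conversely, a substitution respecting the world is a substitution respecting $h$ followed by a renaming: represent each class of identified variables by its extruded name, if it has one. So the definitions below agree with those of~\cite{AHT21}.
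\end{rem}

\subsection{Syntax and semantics}
Formulae are given by
\[
\phi ::= \ttt \mid \fff \mid x=y \mid \phi\wedge\phi \mid \phi\vee\phi \mid \phi\supset\phi \mid \neg\phi \mid [x=y]\phi \mid \dia{\pi}\phi \mid [\pi]\phi \mid [a(x)]^L\phi .
\]
We call $[x=y]\phi$ a \emph{guard} and $[a(x)]^L\phi$ a \emph{late box}. The word \emph{box} on its own always refers to $[\pi]\phi$. Diamonds, boxes and the late box are the \emph{modalities}. Counting one diamond and one box for each kind of action, we obtain a set $\Con$ of seventeen connectives.

For $S\subseteq\Con$, the fragment $\Lg(S)$ consists of the formulae using only connectives in $S$. In $\Lg_\infty(S)$, whichever of $\wedge$ and $\vee$ belong to $S$ may also be applied to infinite sets of formulae, with finitely many free variables altogether. The \emph{depth} of a formula is the nesting depth of its modalities, which is an ordinal in general.

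For $P$ and $\phi$ over $w=(X,\#)$, the clauses for $\ttt$, $\fff$, $\wedge$ and $\vee$ are the usual ones. In the others, $\sigma$ ranges over substitutions respecting $w$.
\[
\begin{array}{lcl}
P\models^w x=y &\text{iff}& x \text{ and } y \text{ are the same variable.}\\[2pt]
P\models^w \phi\supset\psi &\text{iff}& \text{for all }\sigma,\ P\sigma\models^{w\sigma}\phi\sigma \text{ implies } P\sigma\models^{w\sigma}\psi\sigma.\\[2pt]
P\models^w \dia{\pi}\phi &\text{iff}& P'\models^{w\cdot\pi}\phi \text{ for some $P'$ with } P\lts{\pi}P'.\\[2pt]
P\models^w [\pi]\phi &\text{iff}& \text{for all }\sigma \text{ and all } P\sigma\lts{\pi\sigma}P',\ P'\models^{w\sigma\cdot\pi\sigma}\phi\sigma.\\[2pt]
P\models^w [a(x)]^L\phi &\text{iff}& \text{for all }\sigma \text{ and all } P\sigma\lts{a\sigma(x)}P', \text{ there is a \emph{witness} } z\in X\sigma\\
&&\text{with } P'\{z/x\}\models^{w\sigma}\phi\sigma\{z/x\}.
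\end{array}
\]
Negation $\neg\phi$ and the guard $[x=y]\phi$ have the meanings of $\phi\supset\fff$ and $(x=y)\supset\phi$. We list them separately because a fragment may have them without having implication.

One may also allow the witness of a late box to be a new private name, so that $P'\models^{w\sigma\cdot\co{a\sigma}(x)}\phi\sigma$ suffices. All our proofs cover both readings.

\begin{lem}[heredity]\label{lem:her}
If $P\models^w\phi$ and $\sigma$ respects $w$, then $P\sigma\models^{w\sigma}\phi\sigma$. If $\sigma$ is injective, the converse also holds.
\end{lem}
\begin{proof}
Use induction on $\phi$. Clauses that quantify over substitutions are preserved because respectful substitutions compose. For diamonds, use (T2) and $(w\cdot\pi)\sigma=w\sigma\cdot\pi\sigma$. The remaining cases are immediate. For the converse, apply the first claim to $\sigma^{-1}$.
\end{proof}

\subsection{Satisfaction and spare variables}
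In~\cite{AHT21}, $P\models\phi$ is evaluated at a flat world containing the free variables of $P$ and $\phi$. The choice of this world can matter. For example,
\[
\nu k.\co{a}k.a(y)\models^X\dia{\co{a}(k)}\dia{a(y)}\bigl(\neg(y=k)\supset y=a\bigr)
\]
holds for $X=\{a\}$, where the only way to keep $y$ permanently apart from $k$ is to identify it with $a$. It fails for $X=\{a,b\}$, where $y$ can be identified with $b$ instead. We therefore prove both our positive and our negative results for all choices of $X$.

\begin{defi}
A formula $\phi$ \emph{separates $P$ from $Q$} if $P\models^X\phi$ and $Q\not\models^X\phi$ for every flat world $X\supseteq\fn(P,Q,\phi)$. A logic \emph{identifies} $P$ and $Q$ if, at every flat world $X\supseteq\fn(P,Q)$, they satisfy the same formulae over $X$. A logic \emph{characterises} an equivalence on a class of processes if it identifies exactly the equivalent pairs in that class.
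\end{defi}

\section{Open bisimilarity, soundness and the classification}\label{sec:results}

\begin{defi}[open bisimilarity]
Open bisimilarity is the greatest family of symmetric relations $\sim^w$, on processes over $w$, such that $P\sim^wQ$ implies:
\begin{itemize}
\item $P\sigma\sim^{w\sigma}Q\sigma$ for every $\sigma$ respecting $w$;
\item for every action $\pi$ over $w$, each $\pi$-derivative of $P$ is related by $\sim^{w\cdot\pi}$ to some $\pi$-derivative of $Q$.
\end{itemize}
It is called \emph{strong} or \emph{weak} according to the semantics.
\end{defi}

Its approximants are defined for all ordinals. The relation $\sim_0^w$ is total, and at limits we take intersections. We put $P\sim_{\alpha+1}^wQ$ if, for every $\sigma$ respecting $w$ and every $\pi$ over $w\sigma$, each $\pi$-derivative of $P\sigma$ is related by $\sim_\alpha^{w\sigma\cdot\pi}$ to some $\pi$-derivative of $Q\sigma$, and vice versa.

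As usual, these are equivalence relations, they decrease with $\alpha$, and their intersection is $\sim^w$. Under image finiteness, $\sim^w$ equals $\sim_\omega^w$: if a transition can be matched at every finite level, then one of the finitely many candidates matches it at all of them.

\begin{lem}\label{lem:maps}
If $P\sim_\alpha^wQ$ and $f\colon w\to w'$ is a map, then $Pf\sim_\alpha^{w'}Qf$.
\end{lem}
\begin{proof}
Use induction on $\alpha$, where only successors need attention. Assume $P\sim^w_{\beta+1}Q$ and let $\theta$ respect $w'$. Then $\sigma=f\theta$ respects $w$. Suppose $P\sigma\lts{\pi}P'$ with $\pi$ over $w'\theta$. By (T1), $\pi$ is also over $w\sigma$. Hence $Q\sigma\lts{\pi}Q'$ for some $Q'$ with $P'\sim_\beta^{w\sigma\cdot\pi}Q'$. The inclusion of $w\sigma\cdot\pi$ in $w'\theta\cdot\pi$ is a map, so the induction hypothesis gives $P'\sim_\beta^{w'\theta\cdot\pi}Q'$. Transitions of $Q\sigma$ are treated symmetrically.
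\end{proof}

In particular, whether $P\sim^X_\alpha Q$ holds does not depend on the flat world $X\supseteq\fn(P,Q)$. We write $P\sim_\alpha Q$ and $P\sim Q$ accordingly.

\begin{prop}[soundness]\label{prop:sound}
If $P\sim_\alpha^wQ$, then $P$ and $Q$ satisfy, at $w$, the same formulae of $\Lg_\infty(\Con)$ of depth at most $\alpha$.
\end{prop}
\begin{proof}
Use induction on the formula. For the non-modal connectives it suffices that $P\sigma\sim_\alpha^{w\sigma}Q\sigma$, which is Lemma~\ref{lem:maps}.

Under a modality, the body has some depth $\beta<\alpha$, and $P\sim^w_{\beta+1}Q$. For a diamond or a box, match derivatives and apply the induction hypothesis. For a late box, suppose that $P'$ and $Q'$ are related by $\sim_\beta$ at $w\sigma\cdot a\sigma(x)$. A witness, in either reading, is a map out of this world. By Lemma~\ref{lem:maps} and the induction hypothesis, it works for $P'$ exactly when it works for $Q'$.
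\end{proof}

\subsection{The main theorem}

\begin{defi}\label{def:suff}
A set $S\subseteq\Con$ is \emph{sufficient} if it contains equality and disjunction, and satisfies at least one of the following.
\begin{itemize}
\item[(I)] It contains implication and, for each kind of action, the diamond or the box.
\item[(II)] It contains conjunction, guards and, for each kind of action, both the diamond and the box.
\end{itemize}
\end{defi}

There are sixteen minimal sufficient sets of type (I) and one of type (II). The presence of $\ttt$, $\fff$, negation or the late box never affects sufficiency.

\begin{thm}[classification]\label{thm:main}
For $S\subseteq\Con$, the following are equivalent.
\begin{enumerate}
\item $S$ is sufficient.
\item $\Lg(S)$ characterises strong open bisimilarity on all processes.
\item $\Lg(S)$ characterises weak open bisimilarity on finite processes.
\item $\Lg_\infty(S)$ characterises weak open bisimilarity on all processes.
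\end{enumerate}
\end{thm}

We prove the two directions in sharper forms.

\begin{thm}[completeness]\label{thm:complete}
Let $S$ be sufficient. If $P\not\sim_\alpha Q$, then some formula of $\Lg_\infty(S)$ of depth at most $\alpha$ separates $P$ from $Q$. If $\alpha$ is finite, the formula can be taken in $\Lg(S)$.
\end{thm}

\begin{thm}[incompleteness]\label{thm:incomplete}
If $S$ is not sufficient, there are two finite processes that are neither strongly nor weakly open bisimilar, but which $\Lg_\infty(S)$ identifies in both semantics.
\end{thm}

Theorem~\ref{thm:main} follows. Soundness and Theorem~\ref{thm:complete} show that (1) implies the other statements, where image finiteness provides a finite $\alpha$ for (2) and (3). Theorem~\ref{thm:incomplete} gives the converses.

The depth in Theorem~\ref{thm:complete} is optimal. If $\alpha$ is least with $P\not\sim_\alpha Q$, then by soundness no formula of smaller depth distinguishes the processes, even in $\Lg_\infty(\Con)$.

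\subsection{Infinitary formulae are needed for weak bisimilarity}
Neither finiteness of processes in (3) nor infinite formulae in (4) can be dropped. We adapt the standard example of infinite branching.

\begin{prop}
The logic $\Lg(\Con)$ does not characterise weak open bisimilarity on all processes.
\end{prop}
\begin{proof}
Write $o$ for $\co{a}a$, and omit the messages on channels $c$ and $d$. Let
\[
R\triangleq\nu c.\nu d.\bigl(\co{c}\mid{!c.(\co{c}\mid d.o)}\mid c.{!\co{d}}\bigr),
\qquad P\triangleq o.R,
\qquad Q\triangleq o.R+o.{!o}.
\]
Process $R$ cannot perform $o$ until the single message on $c$ is consumed by $c.{!\co{d}}$. After that, only finitely many copies of $o$ remain. So $Q$ has an infinite sequence of $o$-transitions and $P$ does not, whence $P\not\sim Q$.

For every $m$, process $R$ silently reaches a state $R_m$ strongly bisimilar to $m$ parallel copies of $o$. Induction on $n$ gives $R_m\sim_n{!o}$ for $m\geq n$, and then $P\sim_nQ$ for all finite $n$. By soundness, $\Lg(\Con)$ identifies $P$ and $Q$.
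\end{proof}

\section{Completeness of the sufficient fragments}\label{sec:complete}

Fix a sufficient set $S$. Guards are available in $\Lg(S)$, either directly or as implications. About transitions, this section uses only (T1) and (T2).

\subsection{Preliminaries}
Reserve two variables $u$ and $v$. The formulae $u=u$ and $u=v$ will stand for truth and falsity. For a world $w=(X,\#)$ not containing $u$ or $v$, let $w^+=(X\cup\{u,v\},\#)$.

A map $f\colon w^+\to(X',\#')$ is \emph{exact} if it is injective and, for $x,y\in X$, we have $xf\app yf$ only if $x\ap y$. So an exact map adds no information about $X$. The second condition is needed because identifying an input with a spare variable can create a distinction within $X$ without creating an equality. Both sorts of new information are detected by the following formula of depth $0$:
\[
\Delta_w\;\triangleq\;\bigvee_{\substack{x,y\in X\cup\{u,v\}\\ x\neq y}}(x=y)
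\;\;\vee\bigvee_{\substack{x,y\in X,\ x\neq y\\ \text{not } x\ap y}}[x=y](u=v).
\]
Its truth does not depend on the process.

\begin{lem}\label{lem:delta}
For a map $f\colon w^+\to w'$, the formula $\Delta_wf$ holds at $w'$ if and only if $f$ is not exact.
\end{lem}
\begin{proof}
If $f$ is not injective, one of the equalities holds. If $f$ is injective but not exact, then $xf\app yf$ for one of the guarded pairs, and that guard holds vacuously.

If $f$ is exact, all the equalities fail. For a guarded pair $x,y$, the substitution that identifies only $xf$ and $yf$ respects $w'$ and keeps $uf$ and $vf$ different. So each guard fails too.
\end{proof}

\begin{defi}
A formula $\psi$ over $w^+$ \emph{defines} a set $A$ of processes over $w$ if, for every exact map $f\colon w^+\to w'$ and every $P$ over $w$,
\[
Pf\models^{w'}\psi f\quad\text{iff}\quad P\in A.
\]
\end{defi}

A \emph{retraction} of $w=(X,\#)$ is an idempotent substitution $X\to X$ respecting $w$. There are finitely many, and every substitution respecting $w$ is a retraction followed by a renaming. Hence it suffices to consider retractions in the definition of $\sim_{\alpha+1}^w$.

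\subsection{Constructing defining formulae}

\begin{lem}\label{lem:closure}
Let $w=(X,\#)$, where $X=\{x_1,\ldots,x_n\}$.
\begin{enumerate}
\item[(a)] The formulae $u=u$ and $u=v$ define the set of all processes over $w$ and the empty set. Disjunction and conjunction define union and intersection.
\item[(b)] If $\psi$ defines $A$ over $w$, then $\psi\supset\Delta_w$ defines the complement of $A$.
\item[(c)] If $\sigma$ is a retraction of $w$ and $\psi$ defines $A$ over $w\sigma$, then $[x_1=x_1\sigma]\cdots[x_n=x_n\sigma]\psi$ defines $\{P: P\sigma\in A\}$ over $w$.
\item[(d)] If $\psi$ defines $A$ over $w\cdot\pi$, then $\dia{\pi}\psi$ defines the set of processes over $w$ with some $\pi$-derivative in $A$.
\item[(e)] If $\psi$ defines $A$ over $w\cdot\pi$, then $[\pi](\psi\vee\Delta_w)$ defines the set of processes over $w$ with all $\pi$-derivatives in $A$.
\end{enumerate}
\end{lem}
\begin{proof}
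Part (a) is immediate. For the rest, fix an exact map $f\colon w^+\to w'=(X',\#')$ and a process $P$ over $w$.

\smallskip
\emph{(b)} Let $\theta$ respect $w'$, so that $g=f\theta$ is a map $w^+\to w'\theta$. If $g$ is not exact, then the conclusion $\Delta_wg$ holds. If $g$ is exact, then the conclusion fails, and the premise $\psi g$ holds of $Pg$ exactly when $P\in A$. The second situation does occur, for the identity substitution. So the implication holds exactly when $P\notin A$.

\smallskip
\emph{(c)} Define $\sigma'$ on $X'$ by $(xf)\sigma'=x\sigma f$ for $x\in X$, and as the identity elsewhere. If $\sigma'$ identifies two different variables, they are $xf$ and $yf$ for some $x,y\in X$ with $x\sigma=y\sigma$. Then $x\ap y$ fails, and by exactness so does $xf\app yf$. Hence $\sigma'$ respects $w'$.

A substitution $\theta$ satisfies all the equations $xf=x\sigma f$ exactly when $\theta=\sigma'\theta$. By heredity, the guarded formula therefore holds of $Pf$ at $w'$ exactly when
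\[
Pf\sigma'\models^{w'\sigma'}\psi f\sigma'.
\]
Let $g$ be the restriction of $f$ to $X\sigma\cup\{u,v\}$. Then $Pf\sigma'=P\sigma g$ and $\psi f\sigma'=\psi g$. For $y\in X\sigma$, the preimages of $yf$ under $\sigma'$ are precisely the variables $xf$ with $x\sigma=y$. Since $f$ preserves and reflects distinctions on $X$, it follows that $g$ is an exact map $(w\sigma)^+\to w'\sigma'$. So the displayed statement holds exactly when $P\sigma\in A$.

\smallskip
\emph{(d)} Extend $f$ by sending the variable bound by $\pi$, if there is one, to a fresh variable. The result is an exact map $(w\cdot\pi)^+\to w'\cdot\pi f$. By (T2), applied to $f$ and to its inverse, the $\pi f$-derivatives of $Pf$ are precisely the processes $P'f$ with $P\lts{\pi}P'$. Such a process satisfies $\psi f$ exactly when $P'\in A$.

\smallskip
\emph{(e)} Let $\theta$ respect $w'$ and put $g=f\theta$. Passing from $w'\theta$ to $w'\theta\cdot\pi g$ does not change the distinctions between old variables, so it does not affect whether $g$ is exact. If $g$ is not exact, every derivative satisfies $\Delta_wg$. If $g$ is exact, then $\Delta_wg$ fails, and as in (d) all $\pi g$-derivatives of $Pg$ satisfy $\psi g$ exactly when all $\pi$-derivatives of $P$ lie in $A$. Again the second situation occurs for the identity substitution.
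\end{proof}

\begin{prop}[expressive completeness]\label{prop:express}
Every set of processes over $w$ that is closed under $\sim_\alpha^w$ is defined by a formula of $\Lg_\infty(S)$ of depth at most $\alpha$. If $\alpha$ is finite, then $\sim^w_\alpha$ has finitely many classes, and the formula can be taken in $\Lg(S)$.
\end{prop}
\begin{proof}
Definable sets are closed under unions and intersections, with no increase in depth. In case (II) this is part (a) of Lemma~\ref{lem:closure}. In case (I), intersections are obtained from unions and the complements given by (b). It therefore suffices to define each equivalence class, which we do by induction on $\alpha$, for all worlds at once.

For $\alpha=0$ there is one class. At a limit, each class is an intersection of classes at earlier levels.

Let $\alpha=\beta+1$. For a retraction $\sigma$ of $w$, an action $\pi$ over $w\sigma$, and a class $C$ of $\sim_\beta^{w\sigma\cdot\pi}$, put
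\[
B(\sigma,\pi,C)\triangleq\{P : P\sigma\text{ has a $\pi$-derivative in }C\}.
\]
Two processes are related by $\sim_{\beta+1}^w$ exactly when they belong to the same sets of this form. So each class is an intersection of such sets and their complements.

By induction, both $C$ and its complement are definable at depth at most $\beta$. If $S$ has the diamond for $\pi$, then (d) and (c) define $B(\sigma,\pi,C)$. If $S$ has the box for $\pi$, then (e), applied to the complement of $C$, and (c) define the complement of $B(\sigma,\pi,C)$. In case (II) both constructions are available. In case (I) at least one is, and (b) provides the other set. All these formulae have depth at most $\beta+1$.

Finally, there are finitely many retractions, and finitely many actions over each world up to the choice of bound variable. If $\beta$ is finite, there are also finitely many classes $C$ by induction. Then $\sim^w_{\beta+1}$ has finitely many classes, and all the unions and intersections used are finite.
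\end{proof}

Together with soundness, this shows that, at any given world, every formula of the full logic can be replaced by a formula of a sufficient fragment without increasing its depth.

\subsection{The proof of completeness}
\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Take a flat world $X\supseteq\fn(P,Q)$ and choose $u,v\notin X$. By Proposition~\ref{prop:express}, some $\psi$ of the required form defines the $\sim_\alpha^X$-class of $P$, which does not contain $Q$. The formula $\psi\vee\Delta_X$ defines the same class, and its set of free variables is $X\cup\{u,v\}$. The inclusion of $X^+$ in any flat world containing these variables is exact. Hence $\psi\vee\Delta_X$ separates $P$ from $Q$.
\end{proof}

\begin{rem}
If $S$ contains $\ttt$ and $\fff$, the reserved variables are unnecessary. The same proofs work with $w$, $\ttt$ and $\fff$ in place of $w^+$, $u=u$ and $u=v$.
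\end{rem}

\section{Incompleteness of the remaining fragments}\label{sec:necessity}

We now prove Theorem~\ref{thm:incomplete}. By Definition~\ref{def:suff}, a set $S$ that is not sufficient omits at least one of the following:
\begin{enumerate}
\item equality;
\item disjunction;
\item both the diamond and the box of some kind;
\item implication and conjunction;
\item implication and guards;
\item implication and the diamond of some kind;
\item implication and the box of some kind.
\end{enumerate}
In this section, formulae belong to $\Lg_\infty(S)$. Fix either semantics. The processes we construct do not depend on which is chosen.

\subsection{Preliminaries}
Most of our examples begin by extruding a private name $k$. We write
\[
\widehat{R}\triangleq\nu k.\co{a}k.R
\qquad\text{and}\qquad
t\triangleq\co{k}k .
\]
The action $t$ is visible in both semantics, but its label reveals nothing about the other variables.

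Let $X$ be any flat world containing the free variables of the example at hand, with $k\notin X$. Up to renaming, the instances of $X\cdot\co{a}(k)$ correspond to the equivalence relations $e$ on $X$, since $k$ cannot be identified with anything. We speak of satisfaction, transitions and bisimilarity \emph{at $e$}.

Write $\bot$ and $\top$ for the least and greatest equivalence relations, $\sqcup$ for join, and $(x\,y)$ for the least equivalence relation identifying $x$ and $y$. The clauses that quantify over substitutions now quantify over $e'\supseteq e$. By heredity:
\begin{itemize}
\item $\neg\phi$ holds at $e$ exactly when $\phi$ fails at $\top$;
\item for $x,y\in X$, the guard $[x=y]\phi$ holds at $e$ exactly when $\phi$ holds at $e\sqcup(x\,y)$.
\end{itemize}
A guard mentioning $k$ is either always true or equivalent to its body.

Write $A\sqsubseteq B$ if, at every $e$, each formula true of $A$ is true of $B$. Write $A\equiv B$ if this holds in both directions.

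A process is \emph{stable} if none of its instances has a $\tau$-step. On stable processes, $\dia{\tau}\phi$ and $[\tau]\phi$ are constant in the strong semantics, and equivalent to $\phi$ in the weak semantics. These cases are thus immediate in inductions comparing stable processes, and we omit them. We also omit modalities for actions that the processes being compared can never perform.

\begin{lem}\label{lem:ind}
To prove $A\equiv B$ by induction on formulae, it suffices to treat the modalities. The same holds for $A\sqsubseteq B$, provided that $S$ omits implication and $A,B$ are bisimilar at $\top$.
\end{lem}
\begin{proof}
Each non-modal clause determines the truth value at $e$ from the truth values of the subformulae, for the same process, at relations $e'\supseteq e$. The dependence is monotone except for implication and negation. If $A$ and $B$ are bisimilar at $\top$, they satisfy the same negations by soundness.
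\end{proof}

\begin{lem}\label{lem:prefix}
Let $R\equiv R'$ be stable and not bisimilar at $\bot$. Then $\widehat{R}$ and $\widehat{R'}$ satisfy the same formulae at $X$, and are not open bisimilar.
\end{lem}
\begin{proof}
In every instance of $X$, both processes are stable and have a single visible transition. The two transitions have the same label and lead to $R$ and $R'$ at the corresponding $e$. The first claim follows by induction on formulae, for all instances at once. The second is immediate.
\end{proof}

The next lemma hides a process between two others.

\begin{lem}\label{lem:sandwich}
Suppose that $A\sqsubseteq B\sqsubseteq C$, and that at $\bot$ the process $B$ is bisimilar to neither $A$ nor $C$. Suppose also that none of the three has a $\tau$-step at $\bot$, and that at every $e$ each target of a $\tau$-step of $B$ is a target of a $\tau$-step of $A$ or $C$. Then
\[
R\triangleq t.A+t.C
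\qquad\text{and}\qquad
R'\triangleq t.A+t.B+t.C
\]
satisfy the hypotheses of Lemma~\ref{lem:prefix}.
\end{lem}
\begin{proof}
Both processes are stable. At every $e$, the $t$-derivatives of $R'$ are those of $R$ together with $B$. A diamond witnessed by $B$ is also witnessed by $C$. If the body of a box holds of $A$ at $e'$, then it holds of $B$ at $e'$. So $R\equiv R'$ by Lemma~\ref{lem:ind}. At $\bot$, the only $t$-derivatives of $R$ are $A$ and $C$, and neither matches $B$.
\end{proof}

The hypotheses about $\tau$-steps hold trivially for stable processes. In most cases it will therefore suffice to exhibit a chain of three stable processes that are pairwise not bisimilar. We use the following abbreviations, where $a,x_1,\ldots,x_4$ are different variables.
\[
\begin{array}{ll}
H_1(R)\triangleq[x_1=x_2][x_1=x_3]R \qquad & H_2(R)\triangleq[x_1=x_2]R\\[2pt]
H_3(R)\triangleq[x_1=x_2]R+[x_1=x_3]R \qquad & H_4(R)\triangleq R
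\end{array}
\]
The set of relations $e$ at which $H_j$ enables $R$ grows strictly with $j$, and always contains $\top$. Writing $H_j$ for $H_j(t)$, the processes $H_1,\ldots,H_4$ are thus bisimilar at $\top$ and pairwise not bisimilar at $\bot$.

\subsection{Case 1: no equality}
Let $R$ be $0$ or some $H_j$. Let $e_0$ be such that, for every $e$, process $R$ can perform $t$ at $e$ exactly when it can do so at $e\sqcup e_0$. We claim that $R$ satisfies the same formulae at $e$ and at $e\sqcup e_0$.

Use induction on formulae, for $R$ and $0$ together. Whether a label equals $t$ does not depend on $e$, and the only possible derivative is $0$. This settles diamonds. The constants, conjunction and disjunction are immediate. Guards follow because joins commute.

The clauses for implication, negation and boxes have the form ``$\Phi(e')$ for all $e'\supseteq e$''. By induction, $\Phi(e')$ is equivalent to $\Phi(e'\sqcup e_0)$. Hence $\Phi$ holds throughout $e'\supseteq e$ exactly when it holds throughout $e'\supseteq e\sqcup e_0$. This proves the claim.

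The claim applies to $H_3$ with $e_0=(x_2\,x_3)$. A formula true of $H_2$ at $e$ remains true at $e\sqcup e_0$ by heredity. There $H_2$ and $H_3$ are bisimilar, so it is true of $H_3$ at $e\sqcup e_0$, and hence at $e$. Thus $H_2\sqsubseteq H_3$. The same argument with $H_4$ and $e_0=(x_1\,x_2)$ gives $H_3\sqsubseteq H_4$. Apply Lemma~\ref{lem:sandwich}.

\subsection{Case 2: no disjunction}
Put $s\triangleq\co{k}a$ and $G_n(R)\triangleq\sum_{1\leq i<j\leq n}[x_i=x_j]R$. Consider
\[
A\triangleq G_3(t)+G_4(s),\qquad B\triangleq G_3(t)+s,\qquad C\triangleq t+s .
\]
These are pairwise not bisimilar at $\bot$. By the pigeonhole principle, $A$ and $B$ are bisimilar at each $e$ with at most three classes, and $B$ and $C$ at each $e$ with at most two.

Put $n(0)=n(C)=2$ and $n(B)=3$. We claim that, for $R\in\{0,B,C\}$, a formula false of $R$ at $e$ is false of $R$ at some $e'\supseteq e$ with at most $n(R)$ classes. Use induction on the formula.
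\begin{itemize}
\item For $\fff$, or a false equality mentioning $k$, take $\top$. Any other false equality stays false at some $e'\supseteq e$ with two classes.
\item For a conjunction, apply the induction hypothesis to a false conjunct.
\item If $\phi\supset\psi$ fails, choose $e_1\supseteq e$ where $\phi$ is true and $\psi$ is false. Enlarge $e_1$ using the induction hypothesis for $\psi$. By heredity, $\phi$ stays true. Negations and guards are treated in the same way.
\item If $[\pi]\phi$ fails, then at some $e_1\supseteq e$ there is a $\pi$-transition to $0$ and $\phi$ is false of $0$. Enlarge $e_1$ using the induction hypothesis for $0$. The transition persists.
\item If $\dia{\pi}\phi$ fails although $\pi$ is enabled, then $\phi$ is false of $0$, the only derivative. Use the induction hypothesis for $0$.
\item If $\dia{\pi}\phi$ fails because $\pi$ is not enabled, there are three possibilities. If $\pi$ is never enabled, take $\top$. If $\pi=\co{k}c$, where $c\in X$ is not identified with $a$, keep $c$ and $a$ apart using two classes. Otherwise $R=B$, $\pi=t$, and $x_1,x_2,x_3$ lie in different classes; keep them apart using three.
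\end{itemize}

Now a formula false of $B$ at $e$ is false of $B$ at some $e'\supseteq e$ where $A$ and $B$ are bisimilar. It is then false of $A$ at $e'$, and hence at $e$ by heredity. So $A\sqsubseteq B$, and likewise $B\sqsubseteq C$. Apply Lemma~\ref{lem:sandwich}.

\subsection{Case 3: neither modality of some kind}
For $\tau$, free output and bound output, use respectively the pairs
\[
(\co{a}a+\tau,\ \co{a}a),\qquad(\co{a}a,\ 0),\qquad(\nu k.\co{a}k,\ 0).
\]
No pair is bisimilar. In the first pair, the processes have the same visible transitions in every instance. In the other two, the processes are stable and their steps differ only in the omitted kind. Induction on formulae, over all instances of $X$, shows that each pair is identified.

For input we must also defeat the late box. We adapt an example from~\cite[Section~5.3]{AHT21}:
\[
D_0\triangleq t+t.t,\qquad D_1\triangleq D_0+t.[m=k]t,\qquad I_j\triangleq k(m).D_j .
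\]
Directly after the input, $m$ is neither equal to $k$ nor distinguished from it. So $[m=k]t$ is bisimilar to neither $0$ nor $t$. Thus, whatever $e$ is, $D_0$ and $D_1$ are not bisimilar after the input.

However, every witness for a late box is either $k$ or a variable distinguished from $k$. It turns $[m=k]t$ into a process bisimilar to $t$ or to $0$, respectively. Hence:
\begin{equation}\tag{$\dagger$}
\text{every witness makes $D_0$ and $D_1$ bisimilar.}
\end{equation}
By soundness, $I_0$ and $I_1$ satisfy the same late boxes. So $I_0\equiv I_1$ by Lemma~\ref{lem:ind}, and Lemma~\ref{lem:prefix} applies.

\subsection{Case 4: no implication and no conjunction}
We claim that, at every $e$, a formula true of $H_2$ or $H_3$ is true of $H_1$ or $H_4$. Use induction on the formula. Constants, equalities and negations have the same value for all four processes. For a disjunction, pass to a true disjunct. For a guard, pass to its body at the single relation it determines. A true diamond remains true of $H_4$, which has more transitions. A true box remains true of $H_1$, which has fewer.

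Now put
\[
C\triangleq t.H_1+t.H_4,\qquad B\triangleq C+t.H_2,\qquad A\triangleq B+t.H_3 .
\]
These are bisimilar at $\top$ and pairwise not bisimilar at $\bot$. Removing a summand preserves boxes. By the claim, removing $t.H_3$ or $t.H_2$ also preserves diamonds. So $A\sqsubseteq B\sqsubseteq C$ by Lemma~\ref{lem:ind}, and Lemma~\ref{lem:sandwich} applies.

\subsection{Case 5: no implication and no guards}
Call $e$ \emph{idle} if $x_1,x_2,x_3$ lie in different classes. At an idle $e$, every formula true of $H_3$ is true of $H_2$, and every formula true of $H_2$ is true of $H_1$. This follows by induction with $e$ fixed: $t$-diamonds are false for all three processes, boxes pass to processes with fewer transitions, and negations depend only on $\top$.

Put $R\triangleq t.H_3+t.H_1$ and $R'\triangleq R+t.H_2$. These are bisimilar at $\top$ but not at $\bot$. At any $e$, the formula $\dia{t}\phi$ says that some derivative satisfies $\phi$ at $e$. Since the prefixes are unguarded, heredity shows that $[t]\phi$ says that all of them do. So $R$ and $R'$ agree on modal formulae at an idle $e$. They also agree on negations, and hence on all formulae at an idle $e$.

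Finally, compare the non-bisimilar processes $\widehat{R}$ and $\widehat{R'}$ at $X$. They agree on negations, being bisimilar when all of $X$ is identified. A diamond $\dia{\co{c}(k)}\phi$ is either false for both or evaluates $\phi$ on $R$ and $R'$ at $\bot$. By heredity, a box $[\co{c}(k)]\phi$ evaluates $\phi$ on them at $(c\,a)$. Both $\bot$ and $(c\,a)$ are idle. So $\widehat{R}$ and $\widehat{R'}$ agree on all formulae at $X$.

\subsection{Cases 6 and 7: no implication and a missing modality}
According to the kind of the missing modality, let $E$ be $\tau$, $\co{k}a$, $\nu n.\co{k}n$ or $k(m)$. Put
\[
N_j\triangleq t+H_j(E)\qquad(j=1,2,3).
\]
These are bisimilar at $\top$ and pairwise not bisimilar at $\bot$. This remains true for $E=\tau$ in the weak semantics, because the $\tau$-step discards the summand $t$. None of them has a $\tau$-step at $\bot$, and every $\tau$-step of $N_2$ is also one of $N_3$.

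At every $e$, the transitions of $N_j$ are among those of $N_{j+1}$, and any additional transition has the chosen kind. The one exception is the weak $\tau$-transition from each $N_j$ to itself, which in an induction on formulae is covered by the hypothesis for the body. So diamonds pass from $N_j$ to $N_{j+1}$, boxes and late boxes pass in the opposite direction, and modalities of other kinds pass in both directions.

If the diamond is missing, Lemma~\ref{lem:ind} gives $N_3\sqsubseteq N_2\sqsubseteq N_1$. If the box is missing and the kind is not input, it gives $N_1\sqsubseteq N_2\sqsubseteq N_3$. In either case, apply Lemma~\ref{lem:sandwich}.

It remains to treat a missing input box, where the late box may be present. With $I_0$ and $I_1$ from Case~3, put
\[
M_j\triangleq I_0+H_j(I_1)\qquad(j=1,2,3).
\]
These are stable and bisimilar at $\top$. They are pairwise not bisimilar at $\bot$, since $D_0$ cannot match $D_1$. Diamonds pass from $M_j$ to $M_{j+1}$. At every $e$, each $M_j$ has the input derivative $D_0$, and its only other possible input derivative is $D_1$. By ($\dagger$), all three therefore satisfy the same late boxes. Lemma~\ref{lem:ind} gives $M_1\sqsubseteq M_2\sqsubseteq M_3$, and Lemma~\ref{lem:sandwich} applies.

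This completes the proof of Theorem~\ref{thm:incomplete}.\qed

\section{Situating the classification among other modal logics}\label{sec:related}

\subsection{Intuitionistic $\LM$}
In~\cite[Section~5.1]{AHT21}, intuitionistic $\LM$ is obtained from $\OM$ by replacing the input box with the late box. Its connectives satisfy condition (I). If implication is removed, they satisfy neither condition.

\begin{cor}
Intuitionistic $\LM$ characterises strong open bisimilarity, and so does its fragment with no boxes and no late box. If implication is replaced by guards and negation, the resulting logic does not characterise open bisimilarity, even on finite processes.
\end{cor}

The first statement answers the question of Ahn, Horne and Tiu. The second is witnessed by
\[
\nu k.\co{a}k.(t.M_1+t.M_3)
\qquad\text{and}\qquad
\nu k.\co{a}k.(t.M_1+t.M_2+t.M_3).
\]

A characterisation by an intuitionistic reading of $\LM$ was first proposed by Tiu and Miller~\cite{TM10}, and a gap in its proof is pointed out in~\cite{AHT21}. Their syntax has match modalities but no implication. Our example shows that this syntax is incomplete under the semantics of Section~\ref{sec:logic}. Their own formulation is in terms of provability in a sequent calculus, which we have not analysed.

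\subsection{The logic $\OM$}
The distinguishing formulae of~\cite{AHT21} use implications only as guards. So the sufficiency of condition (II), with $\ttt$ and $\fff$ and in the strong semantics, is due to Ahn, Horne and Tiu. The use of a disjunction of equalities beneath a box, as in Lemma~\ref{lem:closure}(e), is also theirs. Theorem~\ref{thm:incomplete} shows that their construction is minimal among implication-free fragments, apart from the constants. With implication, their examples suggesting that input boxes are necessary~\cite[Section~5.1.1]{AHT21} have box-free distinguishing formulae in both directions.

\subsection{Other logics}
Milner, Parrow and Walker~\cite{MPW93} compared the power of classical logics with different input modalities, and Hirschkoff, Lozes and Sangiorgi~\cite{HLS03} proved minimality results for spatial logics. Our question is in the same spirit, but the propositional connectives now matter as much as the modalities.

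Parrow et al.~\cite{PBEGW21} give classical infinitary logics for nominal transition systems. They treat open bisimilarity through modalities for substitutions, treat weak bisimilarity, and prove expressive completeness. Liu, Tiu and de Groot~\cite{LTG23} place the logics for early, late, open and quasi-open bisimilarity within one classical logic. Proposition~\ref{prop:express} recovers classical reasoning inside the intuitionistic logic, one world at a time, after which the induction on approximants follows the familiar pattern originating in~\cite{HM85}.

De Groot, Marcos and Stefanes~\cite{GMS26} prove a Hennessy--Milner theorem for the general intuitionistic modal logic IK, using both modalities and a relaxed notion of bisimulation. One modality suffices in our setting because each world has finitely many instances up to renaming, and a formula can recognise the proper ones. Open and quasi-open bisimilarity for richer calculi are studied in~\cite{HALT18,Hor18,LTH25}. We do not treat those calculi here.

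\section{Conclusion}

Theorem~\ref{thm:main} determines all the fragments of $\Con$ that characterise open bisimilarity, and the answer is the same in the strong and weak semantics. A fragment either confuses two inequivalent finite processes, or is as expressive as the whole logic at each world and each depth. The positive half rests on the formula $\Delta_w$, which provides a local complement. The negative half rests mainly on chains of three processes whose middle member can be hidden.

Our formulae have optimal depth, but we make no claim about their size. The proofs have not been mechanised. It would be natural to ask next how the classification changes in the presence of mismatch, where distinctions can themselves enable transitions.

\end{document}
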